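\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Anomalous $W^+W^-t\bar t$ Couplings\\[0.2cm] without $W^+W^-$ Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive stronger limits on the scalar ($a_1$) and tensor ($a_2$) dimension
five $W^+W^-t\bar t$ couplings of the electroweak chiral Lagrangian, with
$\Lambda=3.1$~TeV. The rescattering $e^+e^-\to W^+W^-\to t\bar t$ polarizes the
top quarks normal to the production plane. We obtain this polarization in closed
form at one loop. It is linear in $a_2$ and independent of $a_1$, of the Higgs
boson and of all counterterms. At $\sqrt S=1.5$~TeV with 200~fb$^{-1}$, its
parton-level statistical reach at 95\% C.L. is $|a_2|<0.13$ when the spins are
inferred from the decays, and $|a_2|<0.041$ when they are measured ideally. The
corresponding published projections for $W^+W^-$ fusion are $-0.3<a_2<0.2$ and
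$|a_2|<0.20$. For the scalar coupling, existing electroweak data give
$-0.002<a_1<0.020$ at leading logarithmic order, if there is no other source of
custodial symmetry breaking at $\Lambda$. This interval is ten times narrower
than the fusion projection.
\end{abstract}

The discovery of the Higgs boson has left open whether new strong dynamics takes
part in electroweak symmetry breaking (EWSB). Such dynamics would act on the
longitudinal $W$ and $Z$ bosons, and at accessible energies it would appear as
contact interactions absent from the Standard Model (SM).

The top quark couples to the EWSB sector more strongly than any other fermion,
so a contact interaction between two top quarks and two $W$ bosons is an obvious
thing to look for. It is also hard to measure, because it changes neither top
pair production nor top decay at tree level.

Larios, Tait and Yuan \cite{lty1,lty2}, building on Ref.~\cite{ly}, proposed to
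measure it in $e^+e^-\to\nu\bar\nu t\bar t$ at a Linear Collider (LC) with
$\sqrt S=1.5$~TeV and $L=200~{\rm fb}^{-1}$. For the two couplings defined below
they projected, at 95\% confidence level (C.L.),
\begin{equation}
-0.10\le a_1\le0.12,\qquad -0.3\le a_2\le0.2 .
\label{old}
\end{equation}
With ideally measured top helicities these become $|a_1|\le0.08$ and
$|a_2|\le0.20$. A fully polarized electron beam improves the unpolarized limits
by 43\% and 11\%, respectively \cite{lty2}. We know of no better limits on these
two couplings. Later fusion studies \cite{later} treat dimension six operators
of the linear theory, where independent $a_1$ and $a_2$ first arise at dimension
eight, and Ref.~\cite{bc} classifies such contact amplitudes and estimates their
unitarity bounds.

In this paper we improve both limits by closing two legs of the vertex into a
loop. Closing the $W$ legs lets the annihilation $e^+e^-\to t\bar t$ measure the
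on-shell amplitude for $W^+W^-\to t\bar t$ at the full collider energy, and this
determines $a_2$. Closing the top legs shifts the $W$ mass, and this bounds
$a_1$. The closest precedent for the first step is the work of Gogniat,
Hoferichter and Levati \cite{ghl}, who use the normal spin asymmetry of $\tau$
pairs \cite{bern} to detect loops of four-fermion operators. Rescattering was
proposed long ago as a probe of elastic $W^+W^-$ scattering \cite{iddir}. The
normal polarization of the top quark \cite{kly}, and optimal observables for its
absorptive form factors \cite{as}, are also well known. The second step uses the
method applied to dimension four top couplings by Malkawi and Yuan \cite{my};
for the related operator mixing in the linear theory see Ref.~\cite{rge}. What is
new here is the absorptive form factor generated by the $W^+W^-t\bar t$ vertex,
Eqs.~(\ref{H}) and (\ref{main}), and the limits on $a_1$ and $a_2$.

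We add to the SM the interactions
\begin{equation}
{\cal L}^5=\frac{a_1}{\Lambda}\,\bar t t\,{\cal W}^+_\mu{\cal W}^{-\mu}
+\frac{a_2}{\Lambda}\,i\,\bar t\sigma^{\mu\nu}t\,{\cal W}^+_\mu{\cal W}^-_\nu ,
\qquad \Lambda=3.1~{\rm TeV},
\label{L5}
\end{equation}
with real $a_{1,2}$. In the unitary gauge ${\cal W}^\pm_\mu=-gW^\pm_\mu$, which
is the normalization of Refs.~\cite{lty2,ly}. We neglect the electron mass and
the boson widths, and use $M_W=gv/2=c_wM_Z$ and $e=gs_w=g'c_w$.

Consider $e^+e^-\to t\bar t$ in the center-of-mass frame, with total momentum
$P$. Let the electron move along $\hat z$ with helicity $\lambda/2$,
$\lambda=\pm1$. Its current is $j^\mu=\sqrt S\,(0,\vec\ell\,)$, where
$\vec\ell=\hat x+i\lambda\hat y$. We write the amplitude as
\begin{equation}
{\cal M}_\lambda=\frac{j_\mu}{S}\,\bar u_t\Big[\gamma^\mu(V_\lambda+A_\lambda\gamma_5)
+d_\lambda\,\frac{i\sigma^{\mu\nu}P_\nu}{\sqrt S}\Big]v_t .
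\label{amp}
\end{equation}
At tree level $d_\lambda=0$ and
\begin{equation}
V_\lambda=-\frac23e^2+\frac{g^2}{c_w^2}\,g_\lambda\Big(\frac14-\frac23s_w^2\Big)f_Z,
\qquad A_\lambda=-\frac{g^2}{4c_w^2}\,g_\lambda f_Z ,
\end{equation}
where $g_+=s_w^2$, $g_-=s_w^2-\frac12$ and $f_Z=S/(S-M_Z^2)$.

No subset of the external particles has the quantum numbers of a $W$. In a
one-loop graph with one vertex from Eq.~(\ref{L5}), both $W$ legs must therefore
lie in the loop. Apart from a renormalization of $m_t$, the only such graphs are
those in which $e^+e^-\to W^+W^-$ is followed by the contact interaction. Their
only cut is through the $W$ pair. Define
\begin{equation}
x=M_W^2/S,\qquad b=\sqrt{1-4x},\qquad \gamma^2=1/(4x).
\end{equation}
The two-body phase space is $b/8\pi$, so unitarity gives the absorptive part
\begin{equation}
{\rm Abs}\,{\cal M}_\lambda=\frac{b}{16\pi}\frac{g^2}{\Lambda}\,
\bar u_t\,(a_1g_{\mu\nu}+ia_2\sigma_{\mu\nu})\,v_t\,\langle X^{\mu\nu}\rangle,
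\qquad
X^{\mu\nu}=\sum_{\rm pol}\varepsilon_+^\mu\varepsilon_-^\nu\,T .
\label{cut}
\end{equation}
Here $T$ is the tree amplitude for $e^+e^-\to W^+W^-$ with real polarization
vectors $\varepsilon_\pm$, and the brackets average over the direction $\hat w$
of the $W^-$. Only on-shell amplitudes enter, so Eq.~(\ref{cut}) is finite and
gauge independent. The trace $X^\mu{}_\mu$ is a scalar linear in $\vec\ell$, and
its azimuthal average vanishes. Hence $a_1$ drops out.

To evaluate the $a_2$ term we need $T$, which is known \cite{hpzh}, in a
convenient form. Let $k_\pm$ be the $W^\pm$ momenta. Photon and $Z$ exchange give
\begin{equation}
T_s=-\frac{G_\lambda}{S}\,j_\mu\big[(\varepsilon_+\!\cdot\varepsilon_-)(k_+-k_-)^\mu
+2(P\cdot\varepsilon_+)\varepsilon_-^\mu-2(P\cdot\varepsilon_-)\varepsilon_+^\mu\big],
\end{equation}
with $G_\lambda=-e^2+g^2g_\lambda f_Z$, that is,
\begin{equation}
G_+=g'^2xf_Z,\qquad G_-=-\tfrac12g^2+\tfrac12(g'^2-g^2)\,xf_Z .
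\label{G}
\end{equation}
The exchanged neutrino has zero energy and momentum $\frac12\sqrt S\,\vec q$,
where $\vec q=\hat z-b\hat w$. Put $\zeta=\hat w\cdot\hat z$ and
$\Delta=\vec q^{\,2}=1+b^2-2b\zeta$. Reducing the product of three Pauli matrices
on the electron line gives
\begin{align}
T_\nu=\frac{K_\lambda}{\Delta}\;\vec\ell\cdot\big[\,&\varepsilon_+^0\varepsilon_-^0\,\vec q
+i\varepsilon_+^0\,\vec q\times\vec\varepsilon_-
+i\varepsilon_-^0\,\vec\varepsilon_+\times\vec q \nonumber\\
&+(\vec\varepsilon_+\!\cdot\vec q\,)\,\vec\varepsilon_-
+(\vec\varepsilon_-\!\cdot\vec q\,)\,\vec\varepsilon_+
-(\vec\varepsilon_+\!\cdot\vec\varepsilon_-)\,\vec q\,\big],
\end{align}
with $K_-=g^2$ and $K_+=0$.

The longitudinal polarization vectors are $\varepsilon_\pm=\gamma\,(b,\mp\hat w)$.
The transverse ones are $(0,\hat e_a)$, with $\hat e_a\perp\hat w$ and $a=1,2$.
We list the $W^+$ polarization first and use
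$i\vec\ell\cdot(\hat z\times\hat w)=\vec\ell\cdot\hat w$ for $\lambda=-1$. Then
$T=T_s+T_\nu$ has the components
\begin{align}
T_{LL}&=(\vec\ell\cdot\hat w)\Big[G_\lambda b\,(2\gamma^2+1)
+\frac{K_\lambda}{b}\Big(\gamma^2-\frac1{\gamma^2\Delta}\Big)\Big],\label{TLL}\\
T_{La}&=-T_{aL}=2\gamma b\,G_\lambda\,\vec\ell\cdot\hat e_a
+\frac{\gamma K_\lambda}{\Delta}\,\vec\ell\cdot\vec N_a ,\label{TLT}
\end{align}
where $\vec N_a=ib\,\vec q\times\hat e_a-(\hat w\cdot\vec q\,)\hat e_a
-(\hat e_a\cdot\vec q\,)\hat w$. For two transverse bosons, $T_{12}=T_{21}$.

Only the antisymmetric part of $X^{\mu\nu}$ contributes. Its spatial components
form the vector $\sum(\vec\varepsilon_+\times\vec\varepsilon_-)\,T$, which
vanishes because $T_{La}=-T_{aL}$ and $T_{12}=T_{21}$. The remaining components
$Y^i=X^{0i}-X^{i0}$ are
\begin{equation}
\vec Y=2\gamma^2b\,\hat w\,T_{LL}+2\gamma b\sum_a\hat e_a\,T_{La}.
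\end{equation}
By symmetry about the beam axis $\langle\vec Y\rangle$ is proportional to
$\vec\ell$, and we write
$\langle\vec Y\rangle=\frac23\gamma^2H_\lambda\vec\ell$. To project on
$\vec\ell$ we use $|\vec\ell\,|^2=2$, $|\vec\ell\cdot\hat w|^2=1-\zeta^2$,
$\sum_a|\vec\ell\cdot\hat e_a|^2=1+\zeta^2$ and, taking the three terms of
$\vec N_a$ in order,
\begin{align}
\sum_a(\vec\ell^{\,*}\!\cdot\hat e_a)(\vec\ell\cdot\vec N_a)
&=b(1+\zeta^2-2b\zeta)-(\zeta-b)(1+\zeta^2)+\zeta(1-\zeta^2)\nonumber\\
&=\frac1b\Big[\Delta(1+\zeta^2)-\frac{1+\zeta^2-2b\zeta}{\gamma^2}\Big].
\end{align}
The result is
\begin{align}
\frac{\vec\ell^{\,*}\!\cdot\vec Y}{2\gamma^2}={}&
G_\lambda b^2\big[(2\gamma^2+1)(1-\zeta^2)+2(1+\zeta^2)\big]\nonumber\\
&+K_\lambda\Big[\gamma^2(1-\zeta^2)+1+\zeta^2-\frac{2(1-b\zeta)}{\gamma^2\Delta}\Big].
\end{align}
Now $2(1-b\zeta)=\Delta+\gamma^{-2}$ and $\langle1/\Delta\rangle=L_b/2b$, where
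$L_b=\ln[(1+b)/(1-b)]$. Averaging over $\zeta$ therefore gives
\begin{equation}
H_\lambda=G_\lambda b^2(2\gamma^2+5)
+K_\lambda\Big[\gamma^2+2-\frac3{2\gamma^2}-\frac{3L_b}{4b\gamma^4}\Big].
\end{equation}
The terms of order $\gamma^2$ cancel when Eq.~(\ref{G}) is inserted. With
$f=(1-4x)(1+10x)f_Z$ we find
\begin{equation}
H_+=\frac{g'^2}{2}f,\qquad
H_-=\frac{g'^2-g^2}{4}f+g^2\Big[\frac12+4x-\frac{12x^2}{b}L_b\Big].
\label{H}
\end{equation}
Covariantly,
$\langle X^{\mu\nu}-X^{\nu\mu}\rangle=(2\gamma^2H_\lambda/3S)(P^\mu j^\nu-P^\nu j^\mu)$.
We substitute this into Eq.~(\ref{cut}) and use $g^2\gamma^2=S/v^2$. The whole
absorptive part is then a magnetic form factor in Eq.~(\ref{amp}):
\begin{equation}
\boxed{\;{\rm Im}\,d_\lambda=-a_2\,\omega\,H_\lambda,\qquad
\omega=\frac{b\,S^{3/2}}{24\pi v^2\Lambda}\;}
\label{main}
\end{equation}
At one loop and first order in $a_{1,2}$, this is exact in $M_W$, $M_Z$ and $m_t$.

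The high energy limit provides a check. For $x\to0$ we have $H_+\to g'^2/2$ and
$H_-\to(g^2+g'^2)/4$. These are the strengths with which $e^+e^-$ produces a pair
of charged Goldstone bosons, as the equivalence theorem requires. The other
factor tends to $-a_2S^{3/2}/(24\pi v^2\Lambda)$, which is the $J=1$ partial wave
of $W_L^+W_L^-\to t(+)\bar t(+)$ given in Eq.~(5) of Ref.~\cite{lty2}.

Our signature is the polarization of the $t$ and $\bar t$ normal to the
production plane. Let the top quark move along $\hat k=(s,0,c)$, where
$s=\sin\theta$ and $c=\cos\theta$. Put $\hat n=\hat y$,
$\hat\theta=\hat n\times\hat k$, $r=2m_t/\sqrt S$ and $\beta=\sqrt{1-r^2}$. Between
two-component spinors $\phi^\dagger$ and $\eta$, and in units of $\sqrt S$, the
spatial parts of the three currents in Eq.~(\ref{amp}) are
\begin{equation}
\vec\sigma_\perp+r\sigma_k\hat k,\qquad i\beta\,\vec\sigma\times\hat k,\qquad
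r\vec\sigma_\perp+\sigma_k\hat k .
\end{equation}
The last follows from the first by the Gordon identity. Hence
${\cal M}_\lambda=-\phi^\dagger\,\vec\sigma\cdot\vec\psi\,\eta$, and the pair is
in a spin triplet state with polarization vector $\vec\psi$. In the basis
$(\hat\theta,\hat n,\hat k)$, with $B_\lambda=\lambda\beta A_\lambda$ and the
index $\lambda$ suppressed,
\begin{equation}
\vec\psi=\Big((V+rd)c+B,\;\; i\lambda\,(V+rd+Bc),\;\;(rV+d)s\Big).
\end{equation}
For such a state the rate is proportional to $|\vec\psi|^2$. In the same
normalization each quark has polarization $-i\vec\psi^{\,*}\times\vec\psi$, and
the spin correlation along $\hat n$ is $|\vec\psi|^2-2|\psi_n|^2$. The normal
polarization is thus
\begin{equation}
2\,{\rm Im}(\psi_k^*\psi_\theta)=-2s\,(\beta^2Vc+B)\,{\rm Im}\,d .
\label{Pn}
\end{equation}

The dispersive part of the loop diverges and needs a counterterm, but
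${\rm Re}\,d$ does not appear in Eq.~(\ref{Pn}). This is an instance of a general
rule. The sum of the $t$ and $\bar t$ normal polarizations is even under CP and
odd under reversal of all momenta and spins, so by CPT it requires an absorptive
part. At first order, no local hermitian operator inserted at tree level can
imitate or cancel the signal. Other operators could contribute through cuts of
their own; as in Ref.~\cite{lty1}, we take those to be absent.

The Higgs boson has played no role in this calculation. By contrast,
Eq.~(\ref{old}) was obtained in the Higgsless theory. There the new amplitudes
interfere with a term $m_tE/v^2$ in $W_L^+W_L^-\to t\bar t$, which the observed
Higgs boson cancels.

For an electron beam of polarization $P_e$ and unpolarized positrons, the number
of events is $dN/dc=N_0R$, with $N_0=3\beta L/(64\pi S)$. To the order needed, the
rate $R$, the normal correlation $C_{nn}$ and the normal polarization $\Pi_n$ are
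\begin{align}
R&=\sum_\lambda(1+\lambda P_e)\big[(Vc+B)^2+(V+Bc)^2+r^2V^2s^2\big],\nonumber\\
C_{nn}&=-s^2\sum_\lambda(1+\lambda P_e)(\beta^2V^2-B^2),\label{RCU}\\
\Pi_n&=2a_2\,\omega\,s\,U,\qquad
U=\sum_\lambda(1+\lambda P_e)\,H\,(\beta^2Vc+B).\nonumber
\end{align}

The spins are measured through the decays. A top quark of polarization
$\vec p$ decays with weight $1+\vec p\cdot\vec h$, where $\vec h$ is built from
the decay products in the top rest frame. The antitop has a corresponding vector
$\vec h'$, in which we include its opposite sign. For unpolarized decays $\vec h$
is isotropic, so its odd moments vanish and
$\langle h_ih_j\rangle=\kappa\,\delta_{ij}$.

We consider three values of $\kappa$. In a leptonic decay $\vec h$ is the direction
of the charged lepton. In a hadronic decay without light-quark flavor tagging,
Tweedie's analyzer has mean length $0.64$ at leading order \cite{tweedie}. Using
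the $e$, $\mu$ and hadronic decays, and setting $\vec h=0$ for $\tau$ decays, gives
\begin{equation}
\kappa=\tfrac13\,\big(0.213+0.674\times0.64^2\big)\simeq0.16 .
\end{equation}
If the down-type fermion is always identified, then $\kappa=1/3$. Finally, an ideal
measurement of each spin along $\hat n$ has $h_n=\pm1$, and the formulas below
hold with $\kappa=1$. This last case is not attainable with decays. We include it
for comparison with the ideal helicity measurement of Ref.~\cite{lty2}.

We now derive the limit on $a_2$. Relative to unpolarized decays, the density of
events is $N_0[R+\vec\Pi\cdot(\vec h+\vec h')+C_{ij}h_ih'_j]$. For a weight $W(c)$,
form the sum ${\cal O}=\sum_{\rm events}W(c)\,(h_n+h'_n)$. Its mean and its
Poisson variance are
\begin{equation}
\langle{\cal O}\rangle=2\kappa N_0\int dc\;W\,\Pi_n,\qquad
{\rm Var}\,{\cal O}=2\kappa N_0\int dc\;W^2\,(R+\kappa C_{nn}).
\end{equation}
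By the Cauchy--Schwarz inequality the best weight is $W=sU/(R+\kappa C_{nn})$.
With this choice,
\begin{equation}
\chi^2=\frac{\langle{\cal O}\rangle^2}{{\rm Var}\,{\cal O}}
=8\kappa N_0\,\omega^2I\,a_2^2,\qquad
I=\int_{-1}^1dc\;\frac{(1-c^2)\,U^2}{R+\kappa C_{nn}} .
\label{chi}
\end{equation}

We take $v=246$, $M_W=80.4$, $M_Z=91.2$ and $m_t=172.5$~GeV. At
$\sqrt S=1.5$~TeV and $L=200~{\rm fb}^{-1}$ this gives $\omega=0.2372$,
$N_0=5.03\times10^5$ and
\begin{align}
(V,B,H)_-&=(-0.0790,\,-0.0372,\,0.1405),\nonumber\\
(V,B,H)_+&=(-0.0510,\,-0.0299,\,0.0625).
\end{align}
In units of $10^{-3}$, the functions in Eq.~(\ref{RCU}) become
\begin{equation}
\begin{array}{c|ccc}
P_e & R & C_{nn} & U\\ \hline
0 & 11.59+17.86c+10.65c^2 & -6.09s^2 & -7.10-13.53c\\
-0.8 & 15.04+22.38c+13.80c^2 & -8.46s^2 & -9.79-19.53c
\end{array}
\end{equation}
The unpolarized cross section is 76~fb, against 4~fb for fusion \cite{lty1}, and
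the normal polarization at $\theta=90^\circ$ is $\Pi_n/R=-0.29\,a_2$. The
integrand of $I$ is a quartic divided by a quadratic, so the integral is
elementary. The single-quark cuts $|y|\le2$ and $p_T\ge20$~GeV of
Ref.~\cite{lty1} remove only $|c|>0.99$, and change $I$ by less than $0.1\%$.
Requiring $\chi^2<3.84$ gives Table~\ref{tab}. At these limits the rescattering
partial wave $\omega|a_2|$ is at most about $0.03$, so first order in $a_2$ suffices.

\begin{table}[t]
\centering
\begin{tabular}{lc|cc|cc}
\hline
 & & \multicolumn{2}{c|}{$P_e=0$} & \multicolumn{2}{c}{$P_e=-0.8$}\\
Spin information & $\kappa$ & $10^3I$ & $|a_2|<$ & $10^3I$ & $|a_2|<$\\ \hline
$e$, $\mu$ and untagged light jets & 0.16 & 6.44 & 0.13 & 9.84 & 0.10\\
Down-type fermion identified & $1/3$ & 6.88 & 0.086 & 10.5 & 0.070\\
Ideal spin measurement & 1 & 10.2 & 0.041 & 16.2 & 0.032\\ \hline
\end{tabular}
\caption{Projected statistical limits on $a_2$ at 95\% C.L. from
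Eq.~(\ref{chi}), for $\sqrt S=1.5$~TeV and $L=200~{\rm fb}^{-1}$.}
\label{tab}
\end{table}

With unpolarized beams and no light-flavor tagging, the allowed interval is half
as wide as that of Eq.~(\ref{old}). When both analyses are granted ideal spin
measurements, it is five times narrower. Part of this gain comes from testing one
optimized observable, where Ref.~\cite{lty2} tests four bins and requires
$\chi^2<9.8$. Imposing that threshold on our single observable would give
$|a_2|<0.21$ and $|a_2|<0.065$, and both intervals would still be narrower than
their fusion counterparts. The annihilation and fusion samples are disjoint, so
the two measurements can also be combined. For $S\gg m_t^2$ our limit scales as
$1/(S\sqrt L)$. With $2.5~{\rm ab}^{-1}$ at 1.5~TeV, for example, the first entry
of the table becomes $0.036$.

Like Eq.~(\ref{old}), these numbers are parton-level projections in which every
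top quark is reconstructed. We have not included beam energy loss, non-resonant
backgrounds or detector effects. A uniform efficiency $\epsilon$ multiplies the
limits by $\epsilon^{-1/2}$, and the first entry of the table gives a narrower
interval than Eq.~(\ref{old}) for any $\epsilon>0.27$.

The SM has a normal polarization of its own, which we assume is subtracted. It
starts at one loop, requires a helicity flip and hence a factor of $r$, and is
fixed by the known QCD \cite{kly} and electroweak \cite{ew} corrections. As an
indication of its size, gluon exchange gives
$|{\rm Im}\,d|=\alpha_s r|V|/3\beta$, which by Eq.~(\ref{main}) corresponds to
$|a_2|\simeq0.02$.

We turn to the scalar coupling. In a one-loop amplitude without external top
quarks, the two top legs of Eq.~(\ref{L5}) must form the loop. For muon decay,
the $W$ mass and the $Z$ pole observables, the only such graph is the top tadpole
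on a $W$ propagator. The tensor operator does not contribute, since
$\langle\bar t\sigma^{\mu\nu}t\rangle=0$. For the scalar operator we need
\begin{equation}
\langle\bar tt\rangle=-12\,m\int\frac{d^dk}{(2\pi)^d}\frac{i}{k^2-m^2}
\;\longrightarrow\;\frac{3m^3}{4\pi^2}\Big(\ln\frac{\mu^2}{m^2}+1\Big),
\label{tad}
\end{equation}
where the arrow denotes $\overline{\rm MS}$ subtraction and $m$ is the running top
mass. The coefficient $v^2/4$ of ${\cal W}^+_\mu{\cal W}^{-\mu}$ is shifted by
$a_1\langle\bar tt\rangle/\Lambda$, while the $Z$ mass term is unchanged. The
shift does not depend on momentum, so its whole effect is a change of the $\rho$
parameter,
\begin{equation}
\Delta\rho=\frac{4a_1\langle\bar tt\rangle}{v^2\Lambda}+\rho_c(\mu).
\end{equation}
Here $\rho_c$ is the local custodial symmetry breaking counterterm. Since
$\Delta\rho$ is independent of $\mu$,
\begin{equation}
\frac{d\rho_c}{d\ln\mu^2}=-\frac{3a_1m^3}{\pi^2v^2\Lambda}.
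\end{equation}

We assume that Eq.~(\ref{L5}) is the only new interaction at the cutoff, so that
$\rho_c(\Lambda)=0$, and integrate down to $\mu=m$. The leading QCD logarithms
are easily included. Because $m\bar tt$ is scale independent in QCD,
$a_1(\mu)\propto m(\mu)\propto\alpha_s(\mu)^{4/7}$. Let $\bar m=m(\bar m)$,
$L_t=\ln(\Lambda^2/\bar m^2)$ and
$\xi=\alpha_s(\bar m)/\alpha_s(\Lambda)=1+7\alpha_s(\bar m)L_t/4\pi$. Then
\begin{equation}
\Delta\rho=a_1(\Lambda)\,\frac{3\bar m^3L_t}{\pi^2v^2\Lambda}
\times\frac{7\,\xi^{4/7}\,(1-\xi^{-9/7})}{9\,(\xi-1)} .
\end{equation}
For $\bar m=163$~GeV and $\alpha_s(\bar m)=0.108$ we have $L_t=5.89$ and
$\xi=1.354$. The two factors are $0.0413$ and $0.843$, so
$\Delta\rho=0.035\,a_1$. The global electroweak fit, with the observed Higgs mass
and $\rho$ as the only new parameter, gives
$\Delta\rho=(3.1\pm1.9)\times10^{-4}$ \cite{pdg}. At 95\% C.L. we obtain
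\begin{equation}
\boxed{\;-0.002<a_1<0.020\;}
\label{a1}
\end{equation}
This interval is ten times narrower than that of Eq.~(\ref{old}), and seven times
narrower than the fusion projection with ideal helicities. The omitted constant in
Eq.~(\ref{tad}) is 17\% of the logarithm, which indicates the accuracy of the
coefficient.

The limit on $a_1$ is less robust than that on $a_2$, because a counterterm can
cancel it. A nonzero $\rho_c(\Lambda)$ shifts the interval. Adding the custodial
partner $(a_1/2\Lambda)\,\bar tt\,{\cal Z}_\mu{\cal Z}^\mu$, with
${\cal Z}_\mu=-(g/c_w)Z_\mu$, removes the one-loop effect altogether. Thus
Eq.~(\ref{a1}) applies to the Lagrangian (\ref{L5}) studied in
Refs.~\cite{lty1,lty2}, and we have not improved the limit on its custodially
symmetric extension.

To summarize, each of the two $W^+W^-t\bar t$ couplings has a one-loop observable
to which the other does not contribute. Barring cancellations, the $\rho$
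parameter already confines $a_1$ to a tenth of the range that fusion was
projected to leave open. The normal top polarization in $e^+e^-\to t\bar t$
measures $a_2$ with no dependence on counterterms. On the same collider and data
set, it narrows the projected range by a factor of two with ordinary top decays,
and by a factor of five with ideal spin measurements.

\end{document}
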